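# The law of the iterated logarithm for the deviation of ergodic averages on surfaces of higher genus

Claude

*Autonomous unpublished manuscript*

**Table of Contents**

Introduction

1. The Rauzy–Veech cocycle as a random walk
2. Logarithmic estimates for the Oseledets splitting
3. The Brownian approximation
4. Birkhoff sums over interval exchanges
5. The deviation of ergodic averages and open questions

## Introduction

For two classical families of flows, the growth of the ergodic integrals of a regular function of mean zero is known very precisely. For hyperbolic flows the integrals follow a Brownian motion, and the law of the iterated logarithm gives their envelope. For almost every linear flow on the two-torus, the Denjoy–Koksma inequality bounds them by a power of $\log T$. For area-preserving flows in higher genus, the power laws of Zorich [Z] and Forni [F] hold up to a factor $T^{o(1)}$. In this paper we determine that factor.

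We work in the setting of [F, §9.5]. Let $M$ be a closed orientable surface of genus $g\ge2$, let $\Sigma\subset M$ be finite, and let $\omega$ be a smooth $2$-form which is positive outside $\Sigma$. We consider vector fields $X$ on $M\setminus\Sigma$ such that $\imath_X\omega=\operatorname{Im}\theta$, where $\theta$ is holomorphic for some complex structure and has zero set $\Sigma$. Then $X=WS$, where $S$ is the unit horizontal field of $\theta$ and $W>0$. Let
$$H^1_W(M)=\{f: f/W\in H^1(M)\}.$$
The *type* of $X$ is the connected component $\mathcal C$ of the stratum containing $\theta$. A property holds for *almost every* $X$ if it holds whenever Katok's fundamental class $[\imath_X\omega]\in H^1(M,\Sigma;\mathbb R)$ lies outside a Lebesgue null set.

A point is *regular* if its forward leaf does not end in $\Sigma$. It is *generic* if, in addition, its orbit equidistributes with respect to $\omega$. For almost every $X$, almost every point is generic. If $1/W$ is bounded, as for translation flows, every regular point is generic. We write
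$$\mathcal I(f,p,T)=\int_0^Tf(\Phi^t_Xp)\,dt,\qquad \mathcal I^*(f,p,T)=\max_{0\le t\le T}|\mathcal I(f,p,t)|.$$

Let $1=\lambda_1>\dots>\lambda_g>0$ be the positive Kontsevich–Zorich exponents of $\mathcal C$; they are simple by Avila and Viana [AV]. Forni's main theorem [F, Theorems 0.1 and 9.6] gives, for almost every $X$, independent invariant distributions $\mathcal D_1=\omega,\mathcal D_2,\dots,\mathcal D_g$ on $H^1_W(M)$ with the following property. Define the *index* of $f$ as the least $i$ with $\mathcal D_i(f)\ne0$, or $\infty$ if there is none. If $f$ has index $i\le g$, then
$$\limsup_{T\to\infty}\frac{\log|\mathcal I(f,p,T)|}{\log T}=\lambda_i\quad\text{for almost every }p. \tag{0.1}$$
If $f$ has index $\infty$, its integrals are at most $T^{o(1)}$.

Bufetov [Bu] refined this to an expansion in finitely additive measures with remainder $O(T^\varepsilon)$. He also proved limit theorems, in which the integrals are normalized by the growth of the cocycle. Frączek and Ulcigrai [FU] and Frączek and Kim [FK] treated functions that do not vanish at the saddles. Delecroix, Hubert and Lelièvre [DHL] obtained the exponent at every regular point for observables given by cohomology classes, and Barazer [Ba] obtained a time-averaged version for the wind-tree model. In these works, growth rates in terms of $T$ are determined up to $T^{o(1)}$.

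For the cocycle itself, Al-Saqban [Al] exhibited oscillations, and Al-Saqban and Forni [AF] proved a central limit theorem (see also [AHF]). Along the Teichmüller flow they proved positivity of the variance for the first exterior power, which on strata corresponds to $\lambda_2$.

Our main result is the following.

**Theorem 0.1.** *There are constants $K>0$ and $\sigma_2,\dots,\sigma_g>0$, depending only on $\mathcal C$, such that the following holds for almost every $X$ of type $\mathcal C$ and every $f\in H^1_W(M)$.*

(i) *If $f$ has index $i\in\{2,\dots,g\}$, then for every generic $p$,*
$$\limsup_{T\to\infty}\frac{\log|\mathcal I(f,p,T)|-\lambda_i\log T}{\sqrt{2\log T\,\log\log\log T}}=\sigma_i,\qquad
\liminf_{T\to\infty}\frac{\log\mathcal I^*(f,p,T)-\lambda_i\log T}{\sqrt{2\log T\,\log\log\log T}}=-\sigma_i .$$
*The upper limit is at most $\sigma_i$ for every regular $p$.*

(ii) *For such $f$ and every generic $p$, the upper limit in (0.1) is a true limit along a set of times of natural density one.*

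(iii) *If $f$ has index $\infty$, then $\mathcal I(f,p,T)=O((\log T)^K)$ for every regular $p$.*

In particular no pure power law holds: in case (i), $\limsup|\mathcal I|/T^{\lambda_i}=\infty$ and $\liminf\mathcal I^*/T^{\lambda_i}=0$. The form of (iii) is also optimal, since it fails for every $K<1/2$ (Proposition 5.2). We do not determine the best $K$.

Theorem 0.1 comes from a comparison that is accurate up to powers of $\log T$. In §2 we define $N_i(T)$ as the $i$-th singular value of the Rauzy–Veech cocycle, stopped when its norm reaches $T$. It depends on neither $f$ nor $p$.

**Theorem 0.2.** *For almost every $X$ of type $\mathcal C$ and every $f\in H^1_W(M)$ of index $i\le g$:*

(i) *for every regular $p$, $\ \mathcal I^*(f,p,T)\le N_i(T)(\log T)^K$ for all large $T$;*

(ii) *for every generic $p$, $\ |\mathcal I(f,p,T)|\ge N_i(T)(\log T)^{-K}$ on a set of $T$ of density one, and $\mathcal I^*(f,p,T)\ge N_i(T)(\log T)^{-K}$ for all large $T$.*

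We show in §3 that $\log N_i(e^t)-\lambda_it$ is a nondegenerate Brownian motion up to an error $O(t^{1/3})$. Besides Theorem 0.1, this gives an exact test for upper bounds and a central limit theorem.

**Theorem 0.3.** (i) *Let $\phi$ be positive and nondecreasing. For almost every $X$ of type $\mathcal C$, every $f$ of index $i\in\{2,\dots,g\}$ and every generic $p$, the bound*
$$|\mathcal I(f,p,T)|\le T^{\lambda_i}\exp\big(\sigma_i\sqrt{\log T}\;\phi(\log T)\big)$$
*holds for all large $T$ if and only if $\int^\infty\phi(t)e^{-\phi(t)^2/2}\,dt/t<\infty$.*

(ii) *Let $X$ be a random field of type $\mathcal C$ whose fundamental class has an absolutely continuous law. Choose measurably a generic point $p$ and functions $f_i$ of index $i$. Let $U$ be independent of these and uniform on $[0,1]$. Then*
$$\Big(\frac{\log|\mathcal I(f_i,p,UT)|-\lambda_i\log T}{\sqrt{\log T}}\Big)_{2\le i\le g}$$
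*converges in law to a nondegenerate centered Gaussian vector with variances $\sigma_i^2$.*

The proofs also cover the observables of [FU] on flows without centers.

**Theorem 0.4.** *Suppose that $\omega$ vanishes nowhere and that all saddles are simple. For almost every $X$ there are linear functionals $D_1,\dots,D_g$ on $C^1(M)$, with $D_1$ proportional to $\omega$, and a set of points of full measure, such that Theorems 0.1–0.3 hold at these points for all $f\in C^1(M)$. The index is now defined by the $D_j$.*

The proof has three steps.

First, we realize the Rauzy–Veech expansion of a Lebesgue random interval exchange as a concatenation of *independent* loops with a finite exponential moment (§1). Regeneration of this kind goes back to Lalley [La], and we follow the construction of Korepanov [Ko], applied to the coding of Avila, Gouëzel and Yoccoz [AGY]. Random walks were used to study the cocycle by Eskin and Matheus [EM]. Eskin and Rafi [ER] recently proved the analogous stationarity of Thurston measure.

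Second, the Zariski density of Rauzy–Veech groups [AMY, G] allows us to apply the theory of random matrix products. This gives polynomial control of the Oseledets splitting and the positivity of every $\sigma_i$ (§§2–3).

Third, we pass to ergodic integrals by a quantitative form of the correction method of Marmi, Moussa and Yoccoz [MMY], and by an anti-concentration estimate inside Rokhlin towers (§4).

## 1. The Rauzy–Veech cocycle as a random walk

### 1.1. Background

We refer to [Y] for interval exchanges. Fix a Rauzy class representing $\mathcal C$, without marked points, on an alphabet $\mathcal A$ of $d$ letters. A path $\gamma$ in the Rauzy diagram has a nonnegative matrix $B_\gamma\in SL(d,\mathbb Z)$, and $B_{\gamma\gamma'}=B_{\gamma'}B_\gamma$. The length vectors $\ell$ with $|\ell|_1=1$ whose expansion begins with $\gamma$ form the simplex $\Delta_\gamma$, the projectivization of $B_\gamma^t\mathbb R_+^{\mathcal A}$. We write $\|B\|$ for the sum of the moduli of the entries of $B$.

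We use three known facts, for a suitable vertex $\pi$.

**(A)** [Y] There is a symplectic space $H=H(\pi)\subset\mathbb R^{\mathcal A}$ of dimension $2g$ which contains a positive vector. The matrices of loops at $\pi$ act symplectically on $H$, and they act on $\mathbb R^{\mathcal A}/H$ through a finite group.

**(B)** [AMY], [G, Theorem 1.1 and §2.2] These matrices form a Zariski dense semigroup in $Sp(H)$.

**(C)** [AGY, §4] There are a loop $\gamma_*$ at $\pi$ with positive matrix $B_*$, and a countable set $\mathcal L\ni\gamma_*$ of loops which begin and end with $\gamma_*$, with the following properties.

- The simplices $\Delta_{\gamma\gamma_*}$, $\gamma\in\mathcal L$, partition $\Delta_*:=\Delta_{\gamma_*}$ up to a null set.
- For every loop $\gamma$ at $\pi$, the loop $\gamma_*\gamma\gamma_*$ is a concatenation of elements of $\mathcal L$.
- If $\mathfrak m$ is normalized Lebesgue measure on $\Delta_*$, then $\sum_{\gamma\in\mathcal L}\mathfrak m(\Delta_{\gamma\gamma_*})\|B_\gamma\|^\varepsilon<\infty$ for some $\varepsilon>0$.

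Here $\mathcal L$ labels the branches of the first return to the precompact section of [AGY]. The last property is the exponential tail of its roof function, which equals $\log\|B_\gamma\|+O(1)$.

### 1.2. Regeneration

Let $\mathcal W$ be the set of nonempty words in $\mathcal L$, read as loops. For $w\in\mathcal W$, define $\Theta_w:\Delta_*\to\Delta_*$ by $\Theta_w(\ell)=B_w^t\ell/|B_w^t\ell|_1$.

**Lemma 1.1.** *There is a probability measure $\mu$ on $\mathcal W$, positive on every word, such that*
$$\mathfrak m=\sum_w\mu(w)(\Theta_w)_*\mathfrak m,\qquad \sum_w\mu(w)\|B_w\|^\varepsilon<\infty\ \text{ for some }\varepsilon>0 .$$
*The semigroup $\{B_w|_H: w\in\mathcal W\}$ is Zariski dense in $Sp(H)$.*

*Proof.* The last assertion follows from (B), since by (C) the semigroup contains $B_*B_\gamma B_*$ for every loop $\gamma$.

In the Hilbert metric of the positive cone, $\Delta_*$ has finite diameter $\delta_0$, and each $\Theta_\gamma$, $\gamma\in\mathcal L$, contracts by a fixed factor $\kappa<1$. The Jacobian of $\Theta_\gamma$ is $J_\gamma(\ell)=|B_\gamma^t\ell|_1^{-d}$, so $\log J_\gamma$ is $d$-Lipschitz. Choose $\eta\in(0,1)$ with $\kappa':=\kappa/(1-\eta)<1$. Put $R=d/(1-\kappa')$ and $\xi=\eta e^{-R\delta_0}$. Define inductively, for $\gamma\in\mathcal L$,
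$$\rho_\gamma=J_\gamma,\qquad \mu(w)=\xi\int\rho_w\,d\mathfrak m,\qquad \rho_{w\gamma}=J_\gamma\cdot(\rho_w-\mu(w))\circ\Theta_\gamma .$$

Suppose that $\log\rho_w$ is $R$-Lipschitz. Then $\rho_w$ is within a factor $e^{R\delta_0}$ of its mean, so $\mu(w)\le\eta\rho_w$. Hence $\log(\rho_w-\mu(w))$ is $R/(1-\eta)$-Lipschitz, and $\log\rho_{w\gamma}$ has Lipschitz constant at most $d+\kappa'R=R$. By induction, all $\rho_w$ are positive and satisfy this bound.

A change of variables gives $\rho_w\mathfrak m=\mu(w)\mathfrak m+\sum_\gamma(\Theta_\gamma)_*(\rho_{w\gamma}\mathfrak m)$. Therefore
$$\mathfrak m=\sum_{|w|\le k}\mu(w)(\Theta_w)_*\mathfrak m+\sum_{|w|=k+1}(\Theta_w)_*(\rho_w\mathfrak m).$$
The last sum has mass $(1-\xi)^k$. Letting $k\to\infty$ proves the stationarity and shows that $\mu$ is a probability measure.

The numbers $c_\gamma=\int\rho_{w\gamma}/\int\rho_w$ have sum $1-\xi$, and $c_\gamma\le e^{R\delta_0}\mathfrak m(\Delta_{\gamma\gamma_*})$. So by (C), for small $\varepsilon$ independent of $w$,
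$$\sum_\gamma c_\gamma\|B_\gamma\|^\varepsilon\le1-\xi+e^{R\delta_0}\sum_\gamma\mathfrak m(\Delta_{\gamma\gamma_*})(\|B_\gamma\|^\varepsilon-1)\le1-\xi/2 .$$
Thus $\sum_{|w|=k}\mu(w)\|B_w\|^\varepsilon$ decays geometrically in $k$. ∎

Let $(w_n)_{n\in\mathbb Z}$ be independent with law $\mu$, and put
$$Z_n=B_{w_n},\qquad B_{m,n}=Z_n\cdots Z_{m+1},\qquad B_n=B_{0,n}.$$
By contraction, $\Theta_{w_1}\circ\dots\circ\Theta_{w_n}$ converges to a constant $\ell$. By Lemma 1.1, $\ell$ has law $\mathfrak m$, and almost surely its Rauzy–Veech expansion is $w_1w_2\cdots$. So, given a set of sequences of full measure, almost every $\ell\in\Delta_*$ arises from a sequence in that set.

### 1.3. Towers

Let $E$ be the interval exchange $(\pi,\ell)$ on $I=[0,1)$. Following the path $w_1\cdots w_n$ induces $E$ on an interval $I^n=\bigsqcup_\alpha I^n_\alpha$, with return times $q^n_\alpha=(B_n\mathbf 1)_\alpha$.

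An *$n$-passage of type $\alpha$* is an orbit segment $x,Ex,\dots,E^{q^n_\alpha-1}x$ with $x\in I^n_\alpha$. For $m\le n$, an $n$-passage of type $\beta$ is a concatenation of $m$-passages. The sequence of their types depends only on $\beta$, and it contains $\alpha$ exactly $(B_{m,n})_{\beta\alpha}$ times.

Every $w_n$ begins and ends with $\gamma_*$. Hence, uniformly in $n,\alpha,\beta$,
$$q^n_\alpha\asymp\|B_n\|\asymp|I^n_\beta|^{-1},\qquad\|B_{n+1}\|\ge2\|B_n\|. \tag{1.1}$$
Since $Z_{n+1}$ is positive, $|I^n_\alpha|\ge|I^{n+1}|$ for all $\alpha$. So, if $\alpha_1$ is the leftmost letter of $\pi$,
$$\text{every $(n+1)$-passage begins with an $n$-passage of type }\alpha_1. \tag{1.2}$$

Put $n(T)=\max\{n:\|B_n\|\le T\}$. Following Zorich [Z], we split an orbit segment of length $k$ into the maximal passages contained in it. A maximal $m$-passage lies in an $(m+1)$-passage that contains an end of the segment. Hence
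$$\text{only levels }m\le n(k)+O(1)\text{ occur, each at most }2\|Z_{m+1}\|\text{ times.} \tag{1.3}$$

## 2. Logarithmic estimates for the Oseledets splitting

Give $H$ a Euclidean norm compatible with its symplectic form, and let $s_1\ge\dots\ge s_{2g}$ denote singular values on $H$. For $k\le g$, let $V_k\subset\Lambda^kH$ be spanned by the $k$-vectors of isotropic $k$-planes. Let $\chi_j$ be the Lyapunov exponents of $(Z_n)$ on $H$.

By Lemma 1.1, the walk has an exponential moment, and it acts strongly irreducibly and proximally on each $V_k$. Hence $\chi_1>\dots>\chi_g>0$, and $\chi_j/\chi_1=\lambda_j$ by [Z]. We use the following theorems, due mainly to Le Page, Guivarc'h and Goldsheid. See [BL, Part A, Chapters V–VI] and [BQ2, Chapters 13–14], and [BQ1, §4.5] for (R4). The bounds are uniform in the unit vectors $v,v'\in V_k$.

**(R1)** For each $\varepsilon>0$, the probability that $\big|\log|B_nv|-n(\chi_1+\dots+\chi_k)\big|>\varepsilon n$ is exponentially small in $n$.

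**(R2)** For some $c,C>0$, the projective distance satisfies $\mathbb E\operatorname{dist}(B_nv,B_nv')^c\le Ce^{-cn}$.

**(R3)** The unique stationary measure on the projective space of $V_k$ gives mass at most $Ct^c$ to the set $\{v:|\langle v,v'\rangle|\le t\}$.

**(R4)** The vector $n^{-1/2}(\log s_j(B_n)-n\chi_j)_{j\le g}$ converges in law to a centered Gaussian vector. Its covariance is positive definite, because the semigroup is Zariski dense in a real semisimple group.

Let $H=\bigoplus_{j=1}^{2g}\mathbb Re_j(n)$ be the Oseledets splitting at time $n$. The $e_j(n)$ are unit vectors, ordered by decreasing exponent, and $\Pi_j(n)$ denotes the associated projections. Write $j'=2g+1-j$.

For $k\le g$, the space $U_k(n)$ spanned by $e_1(n),\dots,e_k(n)$ is isotropic and depends only on $(w_m)_{m\le n}$. The span of $e_{k+1}(n),\dots,e_{2g}(n)$ is coisotropic and depends only on $(w_m)_{m>n}$. Let $\mathbf e_k(n)\in V_k$ be a unit $k$-vector of $U_k(n)$, and let $\mathbf e_0=1$. For $j\le g$ put
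$$y_j(m)=\log|Z_m\mathbf e_j(m-1)|-\log|Z_m\mathbf e_{j-1}(m-1)|,\qquad G_j(n)=\sum_{m=1}^ny_j(m).$$
The sequence $y_j$ is stationary with mean $\chi_j$, and $|y_j(m)|\le C\log\|Z_m\|$.

*Convention.* We write $\mathcal O(\log n)$ for a quantity of modulus at most $K\log(n+2)+C$. Here $K$ depends only on $\mathcal C$, while $C$ may depend on the sequence $(w_n)$ and on any other fixed data. We put $n^{\mathcal O(1)}=\exp\mathcal O(\log n)$, and use the same notation with $\log T$ in place of $n$.

**Lemma 2.1.** *Almost surely, for all $0\le m\le n$ and $1\le j\le g$:*

(a) $\|Z_{n+1}\|\le n^{\mathcal O(1)}$ *and* $\|\Pi_j(n)\|=\|\Pi_{j'}(n)\|\le n^{\mathcal O(1)}$;

(b) $|G_j(n)-G_j(m)-(n-m)\chi_j|\le\frac12\chi_g(n-m)+\mathcal O(\log m)$;

(c) *each of $\log|B_ne_j(0)|$, $-\log|B_ne_{j'}(0)|$ and $\log s_j(B_n)$ equals $G_j(n)+\mathcal O(\log n)$.*

*Proof.* If a stationary sequence of random variables has an exponential tail, then by the Borel–Cantelli lemma its $n$-th term is $\mathcal O(\log n)$. We use this repeatedly.

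(a) The first bound follows from Lemma 1.1. For $k\le g$, let $\mathbf e^*_k\in V_k$ be a unit $k$-vector of the orthogonal complement of $\operatorname{span}(e_{k+1}(0),\dots,e_{2g}(0))$. This complement is isotropic. By considering principal angles,
$$\|\Pi_1(0)+\dots+\Pi_k(0)\|\le|\langle\mathbf e_k(0),\mathbf e_k^*\rangle|^{-1}.$$
The direction of $\mathbf e_k(0)$ has the stationary law and is independent of $\mathbf e^*_k$. By (R3), the logarithm of the right side has an exponential tail. Taking differences gives the bound on $\Pi_j(n)$.

Finally, let $\Omega$ be the symplectic form. It pairs $e_j$ only with $e_{j'}$, so
$$\|\Pi_j(n)\|=\|\Pi_{j'}(n)\|=|\Omega(e_j(n),e_{j'}(n))|^{-1}. \tag{2.1}$$

(b) It suffices to show that $\sup_{k\ge0}\big(|G_j(k)-k\chi_j|-\frac12\chi_gk\big)$ has an exponential tail. The vectors $\mathbf e_j(0)$ and $\mathbf e_{j-1}(0)$ are independent of $B_k$. So for fixed $\eta>0$, (R1) shows that the probability that some term with $k\ge\eta t$ is positive is exponentially small in $t$.

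The terms with $k<\eta t$ are at most $C\sum_{m\le\eta t}\log\|Z_m\|$. This exceeds $t$ with probability at most $e^{-\varepsilon t/C}(\mathbb E\|Z_1\|^\varepsilon)^{\eta t}$, which is exponentially small if $\eta$ is small.

(c) By definition, $B_n$ expands the quotient $U_j/U_{j-1}$ by $e^{G_j(n)}$. Also
$$\|\Pi_j(n)\|^{-1}\le\operatorname{dist}(e_j(n),U_{j-1}(n))\le1 .$$
With (a), this gives the first claim. The second follows from (2.1) and the invariance of $\Omega$.

In the bases $(e_j(0))$ and $(e_j(n))$, the matrix $B_n|_H$ is diagonal, and the moduli of its entries are eventually in decreasing order. By (a), these bases have distortion $n^{\mathcal O(1)}$. This gives the third claim. ∎

Let $B^T$ be the last matrix of norm at most $T$ in the full Rauzy–Veech expansion of $\ell$. **We define $N_j(T)$ to be the $j$-th singular value of $B^T|_H$.** It is a function of $\ell$ alone.

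**Lemma 2.2.** *Almost surely $n(T)\asymp\log T$ and, for $j\le g$,*
$$\log N_j(T)=G_j(n(T))+\mathcal O(\log\log T),\qquad\log T=G_1(n(T))+\mathcal O(\log\log T).$$
*In particular $\log N_j(T)/\log T\to\lambda_j$. For each fixed $A>1$, we have $N_j(T')=N_j(T)(\log T)^{\mathcal O(1)}$ uniformly in $T'\in[T/A,AT]$.*

*Proof.* Since $H$ contains a positive vector, $\|B_n\|\asymp s_1(B_n)$. For $n=n(T)$ we have $\|B_n\|\le T\le\|Z_{n+1}\|\|B_n\|$. Moreover $B^T=Z'B_n$, where $Z'$ is unimodular and $\|Z'\|\le\|Z_{n+1}\|$. Lemma 2.1(a),(c) gives the two formulas. The last assertion follows from Lemma 2.1(b), since $n(T')-n(T)$ is bounded by (1.1). ∎

## 3. The Brownian approximation

For independent matrix products, strong approximations are known; see [CDJ]. We derive the form we need from the following special case of a theorem of Berkes, Liu and Wu [BLW, Corollary 2.1].

*Let $x_m=F(\dots,w_{m-1},w_m)$ be centered and in $L^5$. Let $x_m'$ be obtained by replacing $w_0$ by an independent copy. If $\|x_m-x'_m\|_{L^5}$ decays exponentially, then on an extension of the probability space there are a Brownian motion $\mathbb B$ and a constant $s\ge0$ such that $\sum_{m=1}^nx_m=s\mathbb B(n)+o(n^{1/5})$ almost surely.*

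**Proposition 3.1.** *For $2\le i\le g$ there is $\sigma_i>0$ with the following property. If $\ell$ has law $\mathfrak m$, then on an extension of the probability space there is a standard Brownian motion $\mathbb B_i$ such that*
$$\log N_i(e^t)=\lambda_it+\sigma_i\mathbb B_i(t)+O(t^{1/3})\quad\text{almost surely.} \tag{3.1}$$
*If $\ell$ has any absolutely continuous law, the vector $t^{-1/2}(\log N_i(e^t)-\lambda_it)_{2\le i\le g}$ converges in law to a fixed nondegenerate centered Gaussian vector with variances $\sigma_i^2$.*

*Proof.* Replace $w_0$ by an independent copy, and mark the new objects with primes. For $m\ge1$, the directions $\mathbf e_k(m-1)$ and $\mathbf e'_k(m-1)$ are the images under $B_{m-1}$ of two directions which are independent of $B_{m-1}$. By (R2) and Lemma 1.1, outside an event of exponentially small probability their distance is at most $e^{-m/2}$ and $\|Z_m\|^{2g}\le e^{m/4}$.

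The function $v\mapsto\log|Z_mv|$ is $C\|Z_m\|^{2g}$-Lipschitz on the unit sphere of $V_k$. So $|y_j(m)-y'_j(m)|\le Ce^{-m/4}$ outside that event. Since $y_j$ has moments of all orders, $\|y_j(m)-y_j'(m)\|_{L^5}$ decays exponentially.

The theorem of [BLW] therefore applies to $y_1-\chi_1$ and to the centered sequence $y_i-\lambda_iy_1$. Putting $A_i=G_i-\lambda_iG_1$, we get almost surely
$$G_1(n)=n\chi_1+O(n^{3/5}),\qquad A_i(n)=\tau_i\mathbb B(n)+o(n^{1/5})$$
for some $\tau_i\ge0$.

By Lemma 2.1(c),
$$A_i(n)=\log s_i(B_n)-\lambda_i\log s_1(B_n)+\mathcal O(\log n).$$
The linear forms $z\mapsto z_i-\lambda_iz_1$, $2\le i\le g$, are independent on $\mathbb R^g$. So by (R4), $n^{-1/2}(A_i(n))_{2\le i\le g}$ has a nondegenerate Gaussian limit. In particular $\tau_i>0$.

Lemma 2.2 gives $n(e^t)=t/\chi_1+O(t^{3/5})$ and $\log N_i(e^t)-\lambda_it=A_i(n(e^t))+O(\log t)$. Almost surely, the oscillation of $\mathbb B$ on an interval of length $O(t^{3/5})$ around $t/\chi_1$ is $O(t^{3/10}\log t)$. Therefore
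$$\log N_i(e^t)-\lambda_it=\tau_i\mathbb B(t/\chi_1)+O(t^{1/3})=A_i(\lfloor t/\chi_1\rfloor)+O(t^{1/3}).$$
The first equality is (3.1), with $\sigma_i=\tau_i/\sqrt{\chi_1}$. The second gives the Gaussian limit under $\mathfrak m$. By Eagleson's theorem [Ea], a distributional limit of normalized sums of an ergodic stationary sequence is unchanged by an absolutely continuous change of probability. This proves the last assertion. ∎

## 4. Birkhoff sums over interval exchanges

We write $\varphi^{(k)}(x)=\sum_{j<k}\varphi(E^jx)$, and $\varphi(P)$ for the sum of $\varphi$ over a passage $P$. A vector $u\in\mathbb R^{\mathcal A}$ is identified with the function equal to $u_\alpha$ on $I_\alpha$. If $P$ is an $n$-passage of type $\alpha$, then $u(P)=(B_nu)_\alpha$.

### 4.1. Reduction to piecewise constant functions

Let $\delta(x)$ be the distance from $x$ to the endpoints of the intervals $I_\alpha$. A function $\varphi$ is *admissible* if it is locally absolutely continuous on $\{\delta>0\}$ and, for some $a,b\ge0$,
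$$\int_{\{\delta\ge t\}}|\varphi'|\le a+b\log(1/t)\qquad(0<t\le1).$$

**Proposition 4.1.** *Almost surely there are linear functionals $D_1,\dots,D_g$ on the admissible functions with the following property. Put $u=\sum_{j\le g}D_j(\varphi)e_j(0)$. If $k\ge2$ and $\delta(E^jx)\ge t>0$ for all $0\le j<k$, then*
$$|\varphi^{(k)}(x)-u^{(k)}(x)|\le(\log k)^{\mathcal O(1)}\,\big(1+b\log(1/t)\big),$$
*uniformly in $x$ and $t\le1$.*

*Proof.* Let $P$ and $P'$ be $n$-passages of the same type on which $\delta\ge t$. The intervals joining their corresponding points are pairwise disjoint and lie in $\{\delta\ge t\}$. Hence
$$|\varphi(P)-\varphi(P')|\le a+b\log(1/t). \tag{4.1}$$

Let $(v_n)_\alpha$ be the sum of $\varphi$ over the passage starting at the midpoint of $I^n_\alpha$. On that passage $\delta\ge t_n:=\frac12\min_\beta|I^n_\beta|$, and $\log(1/t_n)=O(n+1)$ by (1.1). Split it into $(n-1)$-passages and apply (4.1). This shows that
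$$z_n:=v_n-Z_nv_{n-1}\quad\text{satisfies}\quad|z_n|\le n^{\mathcal O(1)} .$$

Write $v_n=v_n'+v''_n$, with $v'_n\in H$ and $v''_n$ in a fixed complement of $H$. By (A), the action on $\mathbb R^{\mathcal A}/H$ is bounded, so
$$|v''_n|\le C\Big(|v_0|+\sum_{m\le n}|z_m|\Big)\le n^{\mathcal O(1)}.$$
Put $z_0'=v'_0$ and $z'_m=v'_m-Z_mv'_{m-1}=z_m-v_m''+Z_mv''_{m-1}$. Then $z_m'\in H$, $|z'_m|\le m^{\mathcal O(1)}$, and $v'_n=\sum_{m=0}^nB_{m,n}z'_m$.

By Lemma 2.1, for $j\le g$,
$$\|B_{m,n}\Pi_{j'}(m)\|\le n^{\mathcal O(1)}\ \ (m\le n),\qquad\|B_{n,m}^{-1}\Pi_j(m)\|\le e^{-\chi_g(m-n)/2}\,m^{\mathcal O(1)}\ \ (m\ge n).$$
So we may define $D_j$ by the convergent series
$$D_j(\varphi)e_j(0)=\sum_{m\ge0}B_m^{-1}\Pi_j(m)z'_m .$$
With this choice,
$$v'_n-B_nu=\sum_{j\le g}\Big(\sum_{m\le n}B_{m,n}\Pi_{j'}(m)z'_m-\sum_{m>n}B_{n,m}^{-1}\Pi_j(m)z'_m\Big),$$
and hence $|v_n-B_nu|\le n^{\mathcal O(1)}$.

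Now apply (4.1) with $\min(t,t_n)$ in place of $t$. Every $n$-passage $P$ on which $\delta\ge t$ satisfies
$$|\varphi(P)-u(P)|\le n^{\mathcal O(1)}(1+b\log(1/t)).$$
By (1.3) and Lemma 2.1(a), the orbit segment is a union of $(\log k)^{\mathcal O(1)}$ passages, of levels $O(\log k)$. Summing over them proves the proposition. ∎

### 4.2. The size of the sums at most times

For a real random variable $\zeta$, let $Q(\zeta;\varepsilon)=\sup_c\mathbb P(c\le\zeta\le c+\varepsilon)$. The Kolmogorov–Rogozin inequality [Pe, Chapter III] states that, for independent $\zeta_j$ and an absolute constant $C$,
$$Q\Big(\sum_j\zeta_j;\varepsilon\Big)\le C\Big(\sum_j\big(1-Q(\zeta_j;\varepsilon)\big)\Big)^{-1/2}. \tag{4.2}$$
We apply it to the Markov coding of towers used in [Bu]. The role of repeated letters below is close to that of the return words of Bufetov and Solomyak [BS].

**Proposition 4.2.** *There is $K_1$, depending only on $\mathcal C$, such that almost surely the following holds. Let $u=\sum_{j=i}^gc_je_j(0)$ with $c_i\ne0$. Then, uniformly in $x\in I$, as $k\to\infty$:*

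(a) $\max_{j\le k}|u^{(j)}(x)|\le N_i(k)(\log k)^{\mathcal O(1)}$;

(b) $\#\{0\le j<k:|u^{(j)}(x)|\le N_i(k)(\log k)^{-K_1}\}=o(k)$.

*Proof.* Put $u_m=B_mu$ and $n=n(k)$, and use the maximum norm on $\mathbb R^{\mathcal A}$. The term $c_ie_i(0)$ dominates as $m\to\infty$, so by Lemma 2.1(c),
$$\log|u_m|=G_i(m)+\mathcal O(\log m). \tag{4.3}$$
By Lemma 2.1(b), $|u_m|\le e^{G_i(n)}n^{\mathcal O(1)}$ for all $m\le n+O(1)$. Part (a) now follows from (1.3) and Lemma 2.2. We prove (b) in three steps.

*Step 1: good blocks.* Call $(m,m+4]$ *good* if $w_{m+1}=\dots=w_{m+4}=\gamma_*$. This has probability $p_*=\mu(\gamma_*)^4>0$. Put
$$J=\lceil4p_*^{-2}\log n\rceil,\qquad n_0=n-5J,\qquad n_1=n-J,$$
and cut $(n_0,n_1]$ into $J$ blocks of length four. By Hoeffding's inequality, the probability that fewer than $p_*J/2$ of them are good is at most $n^{-2}$. So almost surely, for all large $n$, at least $p_*J/2$ blocks are good.

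By (4.3) and Lemmas 2.1(b) and 2.2, we can choose $K_1$, depending only on $\mathcal C$, so that for large $k$
$$\varepsilon:=2N_i(k)(\log k)^{-K_1}<\min_{n_0\le m\le n_1}|u_m|. \tag{4.4}$$

*Step 2: two separated values.* Let $(m,m+4]$ be good, and let $\alpha,\beta\in\mathcal A$. We claim that an $(m+4)$-passage of type $\beta$ contains two $m$-passages of type $\alpha$ at whose starting points the partial sums of $u$ differ by $\pm|u_{m+2}|$.

Choose a letter $\eta$ with $|(u_{m+2})_\eta|=|u_{m+2}|$. All entries of $B_*^2$ are at least $2$. So the given passage contains an $(m+2)$-passage $P$ of type $\eta$ which is followed by another $(m+2)$-passage $P'$. By (1.2), both $P$ and $P'$ begin with an $(m+1)$-passage of type $\alpha_1$. Since $B_*$ is positive, such a passage contains an $m$-passage of type $\alpha$. Take this $m$-passage at the same position in $P$ and in $P'$. The two partial sums differ by $u(P)=(u_{m+2})_\eta$, as claimed.

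*Step 3: independence.* Fix an $n_1$-passage and choose one of its points uniformly. Let $m_0<m_1<\dots<m_{J+1}$ be the levels $0,n_0,n_0+4,\dots,n_1$. The point lies in a unique $m_r$-passage for each $r$; let $\beta_r$ be its type.

The point is coded bijectively by the types $(\beta_r)$ together with, for each $r\ge1$, a choice of one of the $(B_{m_{r-1},m_r})_{\beta_r\beta_{r-1}}$ subpassages of type $\beta_{r-1}$. Conditionally on $(\beta_r)$, these choices are therefore independent and uniform.

The partial sum of $u$ up to the point equals a constant plus $\sum_r\zeta_r$. Here $\zeta_r$ is the sum of $u$ over the part of the $m_r$-passage which precedes the chosen subpassage. Given the types, $\zeta_r$ depends only on the $r$-th choice.

If $(m_{r-1},m_r]$ is a good block, there are at most $\|B_*^4\|$ choices. By Step 2 and (4.4), two of them give values more than $\varepsilon$ apart. So $Q(\zeta_r;\varepsilon)\le1-\|B_*^4\|^{-1}$. By (4.2), the proportion of points of the $n_1$-passage at which the partial sum lies in any given interval of length $\varepsilon$ is $O(J^{-1/2})$.

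Finally, the orbit segment of length $k$ consists of complete $n_1$-passages and two end pieces. By (1.1), each end piece has length at most $\|B_{n_1}\|\le2^{-J}k$. Since $J\to\infty$, part (b) follows. ∎

## 5. The deviation of ergodic averages and open questions

### 5.1. From flows to interval exchanges

Let $X$ have type $\mathcal C$ and no saddle connections. Take a segment orthogonal to the flow which starts at a zero and ends at the first intersection of a separatrix with it, so that the return map exchanges $d$ intervals. The Rauzy class of this map is determined by $\mathcal C$ and the order of the zero [Bo]. We choose the zero so that it is the class of §1.

For almost every length vector, Rauzy–Veech induction eventually reaches $\{\pi\}\times\Delta_*$. We stop there and normalize the transversal $I$ to have length one.

The lengths are proportional to the periods of $\imath_X\omega$ on an integral basis of $H_1(M,\Sigma)$, and there are countably many such bases. So null sets of vectors $\ell$ correspond to null sets of fundamental classes, and an absolutely continuous law for the class gives one for $\ell$. Thus for almost every $X$ the conclusions of §§2–4 hold, and $E$ is uniquely ergodic by the theorem of Masur and Veech.

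The surface is a union of flat rectangles $I_\alpha\times(0,h_\alpha)$, with coordinates $(x,s)$ in which $S=\partial_s$. The zeros lie on the sides parallel to the flow. For a function $f$, put
$$F=f/W,\qquad\varphi_f(x)=\int_0^{h_\alpha}F(x,s)\,ds\quad(x\in I_\alpha).$$
Then $\varphi_f(x)$ is the integral of $f$ along the $X$-orbit of $x$ up to its first return to $I$.

**Lemma 5.1.** *Let $f\in H^1_W(M)$, or let $f\in C^1(M)$ under the hypotheses of Theorem 0.4. Then $\varphi_f$ is admissible, and*
$$\int_0^{h_\alpha}|F(x,s)|\,ds\le a+b\log(1/\delta(x)).$$
*In the first case we can take $b=0$ in both statements.*

*Proof.* In the first case, $F$ is in $H^1$ of each rectangle. So $\int|\varphi_f'|\le\iint|\partial_xF|<\infty$, and the displayed bound is the trace inequality.

In the second case, use a coordinate at a saddle in which $\theta=z\,dz$. Then $F$ is $|z|^{-2}$ times a $C^1$ function. The flat distance to the saddle is $\varrho=|z|^2/2$, and the flat gradient is $|z|^{-1}$ times the coordinate gradient in norm. So $|F|\le C\varrho^{-1}$ and $|\partial_xF|\le C\varrho^{-2}$. Integrating in $s$ gives the displayed bound and $|\varphi_f'(x)|\le C/\delta(x)$. ∎

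Let $r(x)=\int_0^{h_\alpha}W^{-1}ds$ be the return time of $X$. It is positive, piecewise continuous and integrable. For a regular point $p$, let $x$ be the first point of its orbit in $I$, and let $k(T)$ be the number of further returns up to time $T$. The $E$-orbit of $x$ stays in $\{\delta>0\}$.

By unique ergodicity, the averages of bounded piecewise continuous functions converge along this orbit. Applying this to $\min(r,1)$ gives
$$k(T)=O(T)\quad\text{for every regular }p. \tag{5.1}$$
If $1/W$ is bounded, the same fact applied to $r$ and to $\varphi_f$, for continuous $f$, shows that every regular point is generic.

Now let $p$ be generic. Testing equidistribution against a bump function inside a rectangle gives $k(T)/T\to1/\int r$. Equivalently, $r^{(k)}(x)/k\to\int r$. It follows that, for any sets $\mathcal J_k\subset\{0,\dots,k-1\}$,
$$\#\mathcal J_k=o(k)\ \Longrightarrow\ \sum_{j\in\mathcal J_k}r(E^jx)=o(k). \tag{5.2}$$
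Indeed, for each $L$ the sum is at most $L\,\#\mathcal J_k+(r-\min(r,L))^{(k)}(x)$. The last term divided by $k$ tends to $\int(r-\min(r,L))$, which is small for large $L$.

### 5.2. Proofs of the theorems

Put $u=\sum_jD_j(\varphi_f)e_j(0)$. Lemma 5.1, Proposition 4.1 and (5.1) give
$$\big|\mathcal I(f,p,T)-u^{(k(T))}(x)\big|\le(\log T)^{\mathcal O(1)}. \tag{5.3}$$
For $f\in H^1_W(M)$ this holds at every regular $p$. In the setting of Theorem 0.4 it holds whenever $\delta(E^jx)\ge j^{-2}$ for all large $j$. By the Borel–Cantelli lemma, this is true for almost every $p$.

For the moment, define the index of $f$ as the least $i$ with $D_i(\varphi_f)\neq0$.

*Proof of Theorem 0.2 and of Theorem 0.1(iii).* If the index is $\infty$, then $u=0$, and (5.3) is Theorem 0.1(iii).

Let the index be $i\le g$. By Lemma 2.2, $N_i(T)$ grows like a positive power of $T$, so the error in (5.3) is negligible. Theorem 0.2(i) follows from Proposition 4.2(a), (5.1) and Lemma 2.2.

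Let $p$ be generic. Apply Proposition 4.2(b) with $k=k(T)+1\asymp T$, and then (5.2). For a suitable $K_2$ depending only on $\mathcal C$, we get
$$\operatorname{Leb}\{t\le T:|\mathcal I(f,p,t)|\le N_i(T)(\log T)^{-K_2}\}=o(T).$$
In particular $\mathcal I^*(f,p,T)\ge N_i(T)(\log T)^{-K_2}$ for large $T$. By Lemma 2.2, if $K$ is large enough, the set $\{t:|\mathcal I(f,p,t)|<N_i(t)(\log t)^{-K}\}$ has measure $o(T)$ in $[T/2,T]$. It therefore has density zero. This proves Theorem 0.2(ii).

It remains to compare the two notions of index on $H^1_W(M)$. We have shown that, at generic points, the upper limit in (0.1) equals $\lambda_i$ when the new index is $i\le g$, and is at most $0$ when it is $\infty$. Forni's theorem gives the same description of the index defined by the $\mathcal D_j$. Since the $\lambda_i$ are distinct and positive, the two indices agree. ∎

*Proof of Theorem 0.1(i),(ii).* By Theorem 0.2, at generic points
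$$\log\mathcal I^*(f,p,T)=\log N_i(T)+O(\log\log T). \tag{5.4}$$
Combine this with (3.1) and the law of the iterated logarithm for $\mathbb B_i$, at $t=\log T$. This gives both limits in (i), with $\mathcal I^*$ in place of $|\mathcal I|$. At regular points, Theorem 0.2(i) gives the upper bound.

To return to $|\mathcal I|$, let $\Psi$ be any nondecreasing unbounded function. Then
$$\mathcal I^*(f,p,T)\le\Psi(T)\text{ for all large }T\iff|\mathcal I(f,p,T)|\le\Psi(T)\text{ for all large }T. \tag{5.5}$$
So the two upper limits coincide. Part (ii) follows from Theorem 0.2 and Lemma 2.2. ∎

*Proof of Theorem 0.3.* Kolmogorov's test states that $\mathbb B(t)\le\sqrt t\,\phi(t)$ for all large $t$ with probability one if the integral in (i) converges, and with probability zero if it diverges. The same holds for any process within $O(t^{1/2-\varepsilon})$ of a Brownian motion [PS, Chapter 1]. By (3.1), it holds for the two processes
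$$\sigma_i^{-1}\big(\log N_i(e^t)-\lambda_it\pm t^{2/5}\big).$$
By (5.4), for every $f$ of index $i$ and every generic $p$, the function $\sigma_i^{-1}(\log\mathcal I^*(f,p,e^t)-\lambda_it)$ eventually lies between them. Now (5.5) gives (i).

For (ii), fix $X$, $p$ and the $f_i$. By Theorem 0.2 and Lemma 2.2,
$$\frac{\log|\mathcal I(f_i,p,UT)|-\log N_i(T)}{\sqrt{\log T}}\longrightarrow0$$
in probability with respect to $U$. By dominated convergence, this also holds in probability for the joint law. Proposition 3.1 completes the proof. ∎

*Proof of Theorem 0.4.* Put $D_j(f)=D_j(\varphi_f)$. The arguments above apply at all generic points at which (5.3) holds, and these have full measure. If $D_1(f)=0$, the integrals of $f$ are $o(T)$, so $\int f\omega=0$. Hence $D_1$ is a nonzero multiple of $\omega$. ∎

### 5.3. A lower bound for the remainder

**Proposition 5.2.** *For almost every $X$ and every generic $p$, there is $f\in H^1_W(M)$ of index $\infty$ such that $\mathcal I(f,p,T)$ is not $O((\log T)^a)$ for any $a<1/2$.*

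*Proof.* Fix $\alpha\in\mathcal A$. Flowing the interior of $I^m_\alpha$ until it returns to $I^m$ sweeps out an embedded open flat rectangle, disjoint from $I^m$. By (1.1), its width is $\asymp\|B_m\|^{-1}$ and its length is $\asymp\|B_m\|$.

Fix a nonzero smooth bump function $\psi\ge0$, compactly supported in the open unit square. Transport it affinely to this rectangle, and call the result $\psi_m$. Then $\int\psi_m\ge c>0$, and $\partial_x^j\partial_s^l\psi_m$ is $O(\|B_m\|^{j-l})$, both uniformly and in $L^2$.

Put $\Psi_n=\sum_{m=1}^n\psi_m$ and $f_n=X\Psi_n$, so that $f_n/W=\partial_s\Psi_n$. The integrals of $f_n$ are bounded, so $f_n$ has index $\infty$. For $m\le m'$, integration by parts and (1.1) give
$$|\langle\partial_x\partial_s\psi_m,\partial_x\partial_s\psi_{m'}\rangle|=|\langle\partial_x^2\partial_s\psi_m,\partial_s\psi_{m'}\rangle|\le C\,\frac{\|B_m\|}{\|B_{m'}\|}\le C2^{m-m'}.$$
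The $L^2$ norms of $\partial_s\psi_m$ and $\partial_s^2\psi_m$ are summable in $m$. The flat and the standard $H^1$ norms are equivalent [F, §6.2]. Hence $\|f_n\|_{H^1_W}\le C\sqrt n$.

On the other hand, $\Psi_n$ vanishes on $I^n$, and $\max\Psi_n\ge cn$. Since $|\partial_x\Psi_n|\le C\|B_n\|$, the function $\Psi_n$ varies by $O(1)$ across the width of each rectangle of level $n$. So, for some type $\beta$, along the flow line of any $n$-passage of type $\beta$ it rises from $0$ to at least $cn-C$.

The orbit of $p$ completes such a passage within $2\|B_{n+1}\|$ returns. Since $p$ is generic, this happens by a time $T_n$ with $\log T_n=O(n)$. Therefore $\mathcal I^*(f_n,p,T_n)\ge(cn-C)/2$.

The functions of index $\infty$ form a closed subspace of $H^1_W(M)$. On it, the bounded functionals
$$f\mapsto\frac{\log n}{\sqrt n}\,\mathcal I(f,p,t),\qquad n\ge2,\ t\le T_n,$$
have unbounded norms. By the Banach–Steinhaus theorem, they are unbounded at some $f$. This $f$ has the required property. ∎

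### 5.4. Open questions

**Question 5.3.** What is the best exponent $K$ in Theorem 0.1(iii)? Our upper bound depends on the Hölder exponent in (R3), which we have not estimated.

**Question 5.4.** Can the constants $\sigma_i$, or the variance attached to $\lambda_1+\dots+\lambda_g$, be expressed through the geometry of $\mathcal C$?

**Question 5.5.** Does a version of Theorem 0.1 hold for a fixed translation surface in almost every direction? Our method randomizes the whole fundamental class and does not reach this case.
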